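# On the Two-Hop Gaussian Interference Channel with Unequal Hops

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the sum generalized Degrees of Freedom (gDoF) of the fully connected Gaussian network with two sources, two relays and two destinations. Each hop is symmetric between the users, and the direct and cross strengths of the two hops are four arbitrary parameters. Two scenarios arise: (i) the *matched* channel, where interference is weak in both hops or strong in both, and (ii) the *mismatched* channel, where it is weak in one hop and strong in the other. For each, the gDoF is given in closed form, together with the exact sum-capacity of the linear deterministic model. The optimal scheme reshapes both hops into one common linear channel, whose two copies then cancel each other's interference. The converse is a new infinite family of bounds, which no finite set of linear bounds can replace. The result is compared with the single-hop interference channel, with and without conferencing, and recovers both as limits.

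## I. Introduction

In a relay-assisted cellular network, data crosses a backhaul hop and then an access hop. Neighboring flows interfere on both, usually with different strengths. The relays can exploit this, since interference picked up in the first hop can cancel interference in the second. The smallest model of this effect is the two-hop Interference Channel (IC), or $2\times2\times2$ network. We ask how much cancellation is possible when the hops are unequal.

A related question arises in the work of Cardone, Tuninetti, Knopp and Salim on half-duplex causal cognition [1]. There, a first phase spends channel resources to place bits at a helper, and a second phase uses those bits for relaying and pre-cancellation. Their number is found on the Linear Deterministic Approximation (LDA) [2], by balancing what the first phase supplies against what the second can use. The design is then carried over, layer by layer, to Gaussian noise.

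Our scheme resembles theirs, with the two hops in the role of the two phases. One difference is that relays can also cancel interference with combinations that they cannot decode. Supply and demand then become sequences, which must be balanced at every index.

### A. Related Work

**Single-hop IC:** The gDoF of the symmetric IC is the W-curve of [3]. Wang and Tse extended it to conferencing transmitters and to conferencing receivers [4].

**Two-hop IC with missing links:** Mohajer, Diggavi, Fragouli and Tse [5] found the capacity regions of the ZZ and ZS networks, exactly for the LDA and to within a constant gap in Gaussian noise. These networks lack one link in each hop. The fully connected case was left open.

**Fully connected two-hop IC:** Decode-and-forward and amplify-and-forward rates were studied in [6]. Gou, Jafar, Wang, Jeon and Chung [7] showed that aligned interference neutralization meets the cut-set bound at high SNR when all links have the same exponent. Neutralization over suitably paired fading states appears in [8]. Wang and Jafar [9] found the sum gDoF for symmetric hops of identical strengths when the transmitters know the gains only to finite precision. To our knowledge, the gDoF with known gains and unequal hops has remained open.

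### B. Contributions

- We characterize the sum gDoF for all values of the four link exponents, and the exact sum-capacity of the corresponding full-rank LDA.
- We derive upper bounds, valid for arbitrary codes, by using one relay's observation repeatedly to pass between the signals of the two destinations.
- We reduce achievability to finding a common principal submatrix of two similarity classes, and solve that problem with the interlacing theorem of Sá and Thompson [10], [11].

### C. Paper Organization

Section II gives the model and Section III the upper bound. Sections IV and V treat the matched and mismatched channels, and Section VI concludes. Appendices A and B complete the converse and the achievability proofs.

## II. Channel Model

We write $[x]^+=\max\{0,x\}$, $[1:k]=\{1,\dots,k\}$ and $i'=3-i$ for $i\in\{1,2\}$. With $\rho=\sqrt{\mathsf{SNR}}$, relay $i$ and destination $i$ receive

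$$
\begin{aligned}
Y_i&=h_{ii}\rho^{a_1}X_i+h_{ii'}\rho^{b_1}X_{i'}+Z_i,\\
D_i&=g_{ii}\rho^{a_2}U_i+g_{ii'}\rho^{b_2}U_{i'}+\tilde Z_i .
\end{aligned}
$$

The exponents $a_\ell,b_\ell\ge0$ and the nonzero real coefficients are fixed and known to all nodes. The noises are i.i.d. $\mathcal N(0,1)$, and every input has average power at most one. Source $i$ encodes a uniform message $W_i$ into $X_i^N$ for destination $i$, and the two messages are independent. The relay input $U_i$ depends on the past values of $Y_i$. If $C_\Sigma$ is the sum-capacity, the gDoF per user is

$$
\mathsf d=\lim_{\rho\to\infty}\frac{C_\Sigma}{2\log\rho}.
$$

For hop $\ell\in\{1,2\}$, define

$$
n_\ell=\max\{a_\ell,b_\ell\},\qquad \delta_\ell=|a_\ell-b_\ell|,
$$

$$
L_\ell(p)=\min\{n_\ell,p\delta_\ell\},\qquad \lambda_{\ell,j}=L_\ell(j)-L_\ell(j-1).
$$

The sequence $\lambda_{\ell,1},\lambda_{\ell,2},\dots$ is non-increasing.

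Each output has a *strong* input, of exponent $n_\ell$, and a *weak* input, of exponent $n_\ell-\delta_\ell$. The channel is *matched* if $(a_1-b_1)(a_2-b_2)\ge0$, and *mismatched* otherwise. After relabeling the relays if necessary, the strong input of $Y_i$ is $X_i$. The strong input of $D_i$ is then $U_i$ in the matched case and $U_{i'}$ in the mismatched case.

The LDA has integer exponents, and its signals in hop $\ell$ lie in $\mathbb F_q^{n_\ell}$. Each output equals its strong input plus $\mathbf S^{\delta_\ell}$ times its weak input, where $\mathbf S$ is the down-shift matrix.

## III. Sum-Capacity Upper Bound

For the matched channel, let

$$
G=\sup_{j\ge1}|\lambda_{1,j}-\lambda_{2,j}|,\qquad
\Lambda_p=\max_{\ell\in\{1,2\}}\{L_\ell(p)+L_{\ell'}(2p)-L_{\ell'}(p)\}. \tag{1}
$$

For the mismatched channel, let

$$
G=\max\{\delta_1,\delta_2\},\qquad \Lambda_p=L_1(p)+L_2(p). \tag{2}
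$$

In both cases we show that $d:=\limsup C_\Sigma/(2\log\rho)$ is at most

$$
F=\min\left\{n_1,\ n_2,\ \frac{n_1+n_2-G}{2},\ \inf_{p\ge1}\frac{p(n_1+n_2)-\Lambda_p}{2p-1}\right\}, \tag{3}
$$

where $p$ ranges over the integers. With $w=n_1+n_2-2d$, this is equivalent to

$$
d\le\min\{n_1,n_2\},\qquad G\le w,\qquad \Lambda_p\le d+pw\quad(p\ge1). \tag{4}
$$

The following four steps reduce (4) to a calculation with Shannon inequalities.

**(i) Making the network deterministic.** We represent the noise by dithered quantization, as in [12]. For each output symbol, independently draw $\Gamma$, the norm of a standard Gaussian vector in $\mathbb R^3$, and $\Theta$, uniform on $[0,1)$. If $V$ is the noiseless output, let the actual output be the unique point of $2\Gamma(\mathbb Z+\Theta)$ in $[V-\Gamma,V+\Gamma)$.

Given $V$ and $\Gamma$, the error is uniform on $[-\Gamma,\Gamma)$. A coordinate of a uniform point on the unit sphere of $\mathbb R^3$ is uniform on $[-1,1]$, so the error is $\mathcal N(0,1)$ and the channel law is unchanged.

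Let $\Omega$ collect all these variables and any randomness used by the nodes. Condition every entropy on $\Omega$. All signals are then functions of $W=(W_1,W_2)$. Moreover, an output symbol has entropy at most $\mathbb E\log(1+1/(2\Gamma))<\infty$ given its integer part.

**(ii) Signal levels.** For a signal $A$ of hop $\ell$ and a real $s\le n_\ell$, define its top $s$ levels by

$$
A[s]=\lfloor\rho^{s}A^N\rfloor\ \text{ for an input},\qquad
A[s]=\lfloor\rho^{s-n_\ell}A^N\rfloor\ \text{ for an output}.
$$

In the converse, $Y_i$ and $D_i$ stand for $Y_i[n_1]$ and $D_i[n_2]$.

Suppose that an integer vector can be estimated from the conditioning variables with mean-square error $O(\rho^{2u})$ per coordinate, where $u\ge0$. Its conditional entropy is then at most $Nu\log\rho+O(N)$. To see this, subtract the rounded estimate, add uniform noise and apply the Gaussian entropy bound.

**(iii) Passing to the limit.** For each $\rho$, take a code within one bit of $C_\Sigma$ whose Fano terms are $O(N)$. Divide all entropies by $N\log\rho$. The proof of each bound uses finitely many variables, so we may pass to a subsequence that attains $d$ and along which all their joint entropies converge.

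Denote the limit by $H$, and say that $A$ *determines* $B$ if $H(B|A)=0$. Steps (i) and (ii) give three rules.

- **(R1)** For an output $O$ of hop $\ell$ with strong input $A$ and weak input $B$, and for $s\le n_\ell$, any two of $O[s]$, $A[s]$, $B[s-\delta_\ell]$ determine the third.
- **(R2)** For $s'\le s$, $A[s]$ determines $A[s']$, and $H(A[s]\,|\,A[s'])\le s-s'$. Also, $H(A[s])=0$ for $s\le0$.
- **(R3)** $W_i$ determines every $X_i[s]$, $Y_i$ determines every $U_i[s]$, and $D_i$ determines $W_i$. The pair $W$ determines everything, and $H(W)=H(W_1)+H(W_2)=2d$.

Rule (R1) holds because its three variables satisfy a linear relation with fixed nonzero coefficients, up to an error of bounded power.

**(iv) Symmetrization.** The rules are linear in $H$ and invariant under exchanging the node indices 1 and 2. Averaging $H$ with its exchanged version preserves the rules and all Shannon inequalities. We may therefore assume that $H$ is symmetric, so that $H(W_i)=d$.

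Appendix A derives (4) from these rules. The same rules hold for the LDA, with $A[s]$ the top $[s]^+$ symbols and entropies normalized by $N\log q$. The bound thus covers that model too.

## IV. The Matched Channel

**Theorem 1.** *The matched channel has $\mathsf d=F$, with $F$ given by (1) and (3). This holds for all nonzero coefficients if $\delta_1\delta_2>0$, and for almost all coefficients otherwise. If $\delta_1\delta_2>0$, the matched LDA over any $\mathbb F_q$ has sum-capacity $2F\log q$.*

*Proof:* See Appendices A and B. ∎

We now explain the scheme on the LDA. Let each receiver of hop $\ell$ multiply its output by $(\mathbf I+\mathbf S^{\delta_\ell})^{-1}$. With inputs $x_1,x_2$, receiver $i$ obtains

$$
(\mathbf I-\mathbf C_\ell)x_i+\mathbf C_\ell x_{i'},\qquad
\mathbf C_\ell=(\mathbf I+\mathbf S^{\delta_\ell})^{-1}\mathbf S^{\delta_\ell}. \tag{5}
$$

The matrix $\mathbf C_\ell$ is nilpotent, with $\operatorname{rank}\mathbf C_\ell^j=n_\ell-L_\ell(j)$. Hence $\lambda_{\ell,j}$ counts its Jordan blocks of size at least $j$. A block is a chain of signal levels, each interfering with the next.

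**Equal hops.** Suppose that both hops have the form (5) with the same matrix $\mathbf T$ in place of $\mathbf C_\ell$. Relay 1 forwards its observation, and relay 2 forwards the negative of its own, as in the neutralization schemes of [7], [8]. Since $\mathbf T$ commutes with $\mathbf I-\mathbf T$, the cross terms cancel. The destinations receive

$$
(\mathbf I-2\mathbf T)x_1\qquad\text{and}\qquad-(\mathbf I-2\mathbf T)x_2. \tag{6}
$$

**Unequal hops.** Say that hop $\ell$ *contains* $\mathbf T$ if $\mathbf T$ is a principal submatrix of a matrix similar to $\mathbf C_\ell$. Then $\mathbf T=\boldsymbol\Pi\mathbf C_\ell\boldsymbol\Xi$ for some matrices with $\boldsymbol\Pi\boldsymbol\Xi=\mathbf I$. If the transmitters apply $\boldsymbol\Xi$ and the receivers apply $\boldsymbol\Pi$, the hop acts as (5) with matrix $\mathbf T$.

By (6), each user gets $d$ symbols whenever both hops contain a $d\times d$ matrix $\mathbf T$ with $\mathbf I-2\mathbf T$ invertible. Giving up $r$ levels lets a hop change each chain count by up to $r$. The two hops give up $w$ levels in total, which explains the condition $G\le w$. The chains that remain must fit in dimension $d$, which explains the conditions on $\Lambda_p$.

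For example, let $(n_1,\delta_1)=(6,3)$ and $(n_2,\delta_2)=(6,2)$. The chain lengths are $(2,2,2)$ and $(3,3)$. Each source leaves the last symbol of one chain unused, so that the first symbol of that chain reaches both relays cleanly. This is a cooperative symbol in the sense of [1], and it extends another chain to length 3. The second hop shortens one of its chains. Both hops now have lengths $(3,2)$, and each user gets $F=5$ symbols. If each relay had to decode its own user's message, the symmetric rate would be 3.

**From the LDA to Gaussian noise.** Each level becomes a layer of pulse-amplitude modulation. The layers of a chain are scaled by constants so that neighboring layers add exactly at the receivers. Appendix B-C gives the details.

**Comparisons.**

(i) Let $(a_2,b_2)=(1,\alpha)$ with $\alpha\le1$, let $b_1=\kappa$, and let $a_1\to\infty$. Then

$$
F\to\min\{1,\ 1-(\alpha-\kappa)/2,\ \max\{\alpha,1-\alpha\}+\kappa\}.
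$$

This is the conferencing gDoF of [4], and the W-curve when $\kappa=0$.

(ii) If $n_1=n_2=1$, the value $\mathsf d=1$ found in [7] is attained only when $\delta_1=\delta_2$. Weakening the cross links of just one hop can therefore *reduce* the gDoF.

(iii) Let $n_1=n_2=1$ and $\delta_1=2\delta_2=1/k$ for an integer $k\ge1$. The minimum in (3) is attained at $p=k$, and

$$
\mathsf d=1-\frac1{4k-2}.
$$

No three of the points $(1/k,\mathsf d)$ are collinear. Hence no finite set of bounds that are linear in the exponents describes the gDoF.

## V. The Mismatched Channel

**Theorem 2.** *For all nonzero coefficients, the mismatched channel has $\mathsf d=F$, with $F$ given by (2) and (3). The mismatched LDA over any $\mathbb F_q$ has sum-capacity $2F\log q$.*

*Proof:* See Appendices A and B. ∎

The scheme is that of Section IV, except that now $\mathbf C_2=(\mathbf I+\mathbf S^{\delta_2})^{-1}$. This matrix still has $\lambda_{2,j}$ Jordan blocks of size at least $j$, but its eigenvalue is 1. Chains of the two hops can no longer be identified with each other, so $\mathbf T$ needs separate room for both kinds.

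**Comparisons.**

(i) In the limit of Section IV with $\alpha>1$, we get $\min\{\alpha,(\alpha+\kappa)/2,1+\kappa\}$, again as in [4].

(ii) If $n_1=n_2=1$ and $\delta_1=\delta_2=1/k$, then $\mathsf d=1-1/(2k-1)$. The matched channel with these parameters has $\mathsf d=1$.

(iii) In both theorems, exchanging the two hops leaves the gDoF unchanged.

## VI. Conclusions

We found the sum gDoF of the two-hop IC with symmetric hops of arbitrary strengths. It is governed by how far the interference chains of the two hops differ. We have not obtained a gap that is uniform in the channel parameters. That question, the full gDoF region, and the case of eight unrelated exponents remain open.

## Appendix A: Proof of the Upper Bound

### A. Facts common to both channels

Let

$$
\sigma_1=n_1-H(Y_i),\qquad \sigma_2=n_2-H(D_i),\qquad \Delta=I(Y_1;D_2).
$$

All three are non-negative. By (R2),

$$
H(Y_i[s])\ge s-\sigma_1,\qquad H(D_i[t])\ge t-\sigma_2. \tag{7}
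$$

By (R1) and (R2), $X_i[s]$ and $Y_i[s]$ determine each other for $s\le\delta_1$. In particular,

$$
I(Y_1;D_1)\ge H(Y_1[\delta_1])\ge\delta_1-\sigma_1. \tag{8}
$$

The pair $(Y_1,X_2[n_1])$ determines, in turn, $X_1[n_1]$, $Y_2$, both relay inputs, both destination outputs, and $W$. Thus $H(Y_1,W_2)=H(Y_1,D_2)=2d$, which gives

$$
I(Y_1;W_2)=n_1-\sigma_1-d,\qquad w=\Delta+\sigma_1+\sigma_2. \tag{9}
$$

The first identity implies $d\le n_1$. Also $d\le H(D_i)\le n_2$. This proves the first bound in (4).

Order pairs of reals coordinatewise. For $v=(s,t)\le(n_1,n_2)$, define

$$
P_i(v)=(X_i[s],D_i[t]),\qquad c(v)=I(P_2(v);Y_1).
$$

Since $D_i$ determines $P_i(v)$, we have $0\le c\le\Delta$. By (R2), $c$ is non-decreasing. Each of $X_2[n_1]$, $D_2$ and $W_2$, together with $Y_1$, determines $W$. Therefore

$$
H(W|Y_1,P_2(s,t))\le\min\{n_1-s,\ n_2-t,\ d-H(X_2[s])\}. \tag{10}
$$

Finally, (R1) gives $H(Y_1[s])\le H(X_1[s])+I(X_2[s-\delta_1];Y_1)$. By (7) and symmetry, for every $t\le n_2$,

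$$
H(X_2[s])+c(s-\delta_1,t)\ge s-\sigma_1. \tag{11}
$$

### B. Matched channel

Write $\boldsymbol\delta=(\delta_1,\delta_2)$. Given $Y_1$, the variables $X_1[s]$ and $X_2[s-\delta_1]$ determine each other by (R1). Since $Y_1$ determines all levels of $U_1$, the same holds for $D_1[t]$, $U_2[t-\delta_2]$ and $D_2[t-\delta_2]$. Thus

$$
\text{given }Y_1,\quad P_1(v)\text{ and }P_2(v-\boldsymbol\delta)\text{ determine each other.} \tag{12}
$$

Take $v\le\bar v$ and an integer $p\ge0$ with $\bar v+p\boldsymbol\delta\le(n_1,n_2)$. For $0\le k\le p$, set

$$
v_k=v+k\boldsymbol\delta,\qquad \bar v_k=\bar v+k\boldsymbol\delta,\qquad e_k=H(P_2(\bar v_k)|P_2(v_k)).
$$

The chain rule gives

$$
e_k=H(P_2(\bar v_k)|P_2(v_k),Y_1)+c(\bar v_k)-c(v_k).
$$

For $k<p$, (12) shows that the first term equals $H(P_1(\bar v_{k+1})|P_1(v_{k+1}),Y_1)$. By symmetry, this is at most $e_{k+1}$. Iterating gives

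$$
e_0\le e_p+\sum_{k=0}^{p-1}\big(c(\bar v_k)-c(v_k)\big). \tag{13}
$$

Expanding $e_p$ by the same chain rule gives

$$
e_0\le H(W|Y_1,P_2(v_p))+\sum_{k=0}^{p}\big(c(\bar v_k)-c(v_k)\big). \tag{14}
$$

**Bound 1: $|\delta_1-\delta_2|\le w$.** By (12), $(Y_1,D_1)$ determines $P_2(n_1-\delta_1,n_2-\delta_2)$. Hence (10) gives

$$
I(Y_1;D_1)=\Delta+H(W|Y_1,D_1)\le\Delta+\min\{\delta_1,\delta_2\}.
$$

The left side is at least $\delta_1-\sigma_1$ by (8). It is also at least $\delta_2-\sigma_2$, because $Y_1$ determines $D_1[\delta_2]$. Now use (9).

**Bound 2: $G\le w$.** We first show that $\lambda_{2,j}-\lambda_{1,j}\le w$. This is trivial if $\lambda_{2,j}=0$, and follows from Bound 1 if $\lambda_{1,j}=\delta_1$. Otherwise put $p=j-1$. Then $\lambda_{1,j}=n_1-L_1(p)$ and $p\delta_2+\lambda_{2,j}\le n_2$. Apply (14) with

$$
v=(L_1(p)-p\delta_1,\,0),\qquad \bar v=v+(0,\lambda_{2,j}).
$$

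The first coordinate is non-positive, so $e_0=H(D_2[\lambda_{2,j}])\ge\lambda_{2,j}-\sigma_2$. Since $\bar v_k\le v_{k+1}$, the whole sum in (14) is at most $\Delta$. By (10), the remaining term is at most $\lambda_{1,j}$. Thus $\lambda_{2,j}-\lambda_{1,j}\le\Delta+\sigma_2\le w$.

For $\lambda_{1,j}-\lambda_{2,j}$, dispose of the corresponding trivial cases in the same way and take

$$
v=(0,\,L_2(p)-p\delta_2),\qquad \bar v=v+(\lambda_{1,j},0).
$$

Since $\lambda_{1,j}\le\delta_1$, we have $e_0=H(Y_2[\lambda_{1,j}])\ge\lambda_{1,j}-\sigma_1$. The right side of (14) is now at most $\lambda_{2,j}+\Delta$, and the claim follows.

**Bound 3: $L_1(p)+L_2(2p)-L_2(p)\le d+pw$.** Let $s=L_1(p)$ and $M=L_2(2p)-L_2(p)$. If $M=0$, use $s\le n_1\le d+w$. Otherwise $M\le p\delta_2$ and $M+p\delta_2\le n_2$. Take

$$
v=(s-p\delta_1,\,0),\qquad \bar v=v+(0,M).
$$

Then $\bar v_0\le v_p$, so $c(\bar v_0)\le c(v_p)$. The sum in (14) is therefore at most $p\Delta-c(v_{p-1})$. By (7), (10) and (11),

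$$
\begin{aligned}
M-\sigma_2\le e_0&\le d-H(X_2[s])+p\Delta-c(v_{p-1})\\
&\le d+p\Delta-s+\sigma_1 .
\end{aligned}
$$

With (9), this gives $s+M\le d+pw$.

**Bound 4: $L_2(p)+L_1(2p)-L_1(p)\le d+pw$.** Let $t=L_2(p)$ and $M=L_1(2p)-L_1(p)$. If $M=0$, use $t\le n_2\le d+w$. Otherwise $M\le p\delta_1$ and $M+p\delta_1\le n_1$. Take

$$
v=(0,\,t-p\delta_2),\qquad \bar v=v+(M,0).
$$

Here $e_0=H(X_2[M])$ and $(p-1)\delta_1\ge M-\delta_1$. So (11) and (13) give

$$
M-\sigma_1\le e_0+c(v_{p-1})\le e_p+c(\bar v_0)+(p-1)\Delta .
$$

Moreover, $e_p\le H(D_2|D_2[t])\le n_2-t$, and $c(\bar v_0)\le I(W_2;Y_1)=n_1-\sigma_1-d$. Therefore

$$
t+M\le n_1+n_2-d+(p-1)\Delta\le d+pw .
$$

This completes the proof of (4) for the matched channel.

### C. Mismatched channel

**Bound 1: $G\le w$.** Now $Y_1$ determines $D_2[\delta_2]$, so $\Delta\ge\delta_2-\sigma_2$. Also, $(Y_1,D_1)$ determines $U_2[n_2]$, and hence $D_2$ and $W$. Thus $I(Y_1;D_1)=\Delta$, and (8) gives $\Delta\ge\delta_1-\sigma_1$. The bound follows from (9).

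**Bound 2: $L_1(p)+L_2(p)\le d+pw$.** Given $Y_1$, the variables $D_2[t]$, $U_2[t-\delta_2]$ and $D_1[t-\delta_2]$ determine one another. Hence, for $(s,t)\le(n_1,n_2)$,

$$
H(P_2(s-\delta_1,t)|Y_1)=H(P_1(s,t-\delta_2)|Y_1).
$$

Write $\psi(v)=H(P_i(v))$. The left side is at least $\psi(s-\delta_1,t)-\Delta$. On the right, both $Y_1$ and $P_1(s,t-\delta_2)$ determine $Y_1[\min\{s,\delta_1\}]$, whose entropy is at least $[s]^+-[s-\delta_1]^+-\sigma_1$. Consequently,

$$
\psi(s,t-\delta_2)\ge\psi(s-\delta_1,t)+[s]^+-[s-\delta_1]^+-\sigma_1-\Delta .
$$

Apply this $p$ times, moving from $(L_1(p)-p\delta_1,\,L_2(p))$ to $(L_1(p),\,L_2(p)-p\delta_2)$. At the first point, $\psi\ge L_2(p)-\sigma_2$ by (7). At the last point the second coordinate is non-positive, so $\psi\le d$. Summing,

$$
d\ge L_1(p)+L_2(p)-\sigma_2-p(\sigma_1+\Delta)\ge L_1(p)+L_2(p)-pw .
$$

This completes the proof of (4). ∎

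## Appendix B: Achievable Schemes

### A. Which matrices a hop contains

We use the following theorem of Sá [10] and Thompson [11].

> Let $\mathbf C$ and $\mathbf T$ be square matrices over a field, of orders $n$ and $d=n-r$. Let $\alpha_1\mid\cdots\mid\alpha_n$ and $\beta_1\mid\cdots\mid\beta_d$ be the invariant factors of $x\mathbf I-\mathbf C$ and $x\mathbf I-\mathbf T$, including those equal to 1. Put $\alpha_k=0$ for $k>n$. Then $\mathbf T$ is a principal submatrix of a matrix similar to $\mathbf C$ if and only if $\alpha_k\mid\beta_k\mid\alpha_{k+2r}$ for all $k\in[1:d]$.

Suppose that all eigenvalues lie in the field. Let $\nu_{\mathbf C}(\theta,j)$ count the Jordan blocks of $\mathbf C$ with eigenvalue $\theta$ and size at least $j$. Then $(x-\theta)^j$ divides $\alpha_k$ exactly when $k>n-\nu_{\mathbf C}(\theta,j)$. It divides $\beta_k$ exactly when $k>d-\nu_{\mathbf T}(\theta,j)$. The divisibility conditions therefore hold whenever

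$$
|\nu_{\mathbf C}(\theta,j)-\nu_{\mathbf T}(\theta,j)|\le r\quad\text{for all }\theta,j. \tag{15}
$$

### B. The scheme for the LDA

Let $\delta_1,\delta_2>0$ and $q\ge4$. Let $d\le F$ be a positive integer, so that (4) holds. Put $r_\ell=n_\ell-d\ge0$ and $\nu_\ell=\nu_{\mathbf C_\ell}$. Then $r_1+r_2=w$ and $\sum_{\theta,j}\nu_\ell=n_\ell$. Define

$$
\mu=\max\{0,\ \nu_1-r_1,\ \nu_2-r_2\}.
$$

This function vanishes unless $\theta\in\{0,1\}$ and is non-increasing in $j$. It is therefore the block-count function of a Jordan matrix $\mathbf T_0$ of order $\sum\mu$. For both channels we have $|\nu_1-\nu_2|\le G\le r_1+r_2$, and so

$$
|\mu-\nu_\ell|\le r_\ell,\qquad \ell=1,2. \tag{16}
$$

**We claim that $\sum\mu\le d$.** The claim is symmetric in the hops, so assume that $\delta_1-r_1\ge\delta_2-r_2$. Let $J_1$ be the set of indices where $\mu=\nu_1-r_1>0$. Let $J_2$ be the rest of the support of $\mu$, where $\mu=\nu_2-r_2$.

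If $|J_1|>|J_2|$, then (16) gives

$$
\sum\mu\le\sum_{J_1}(\nu_1-r_1)+\sum_{J_2}(\nu_1+r_1)\le n_1-r_1=d .
$$

If $|J_2|>|J_1|$, the same argument applies with hop 2. An empty support is trivial. It remains to treat $|J_1|=|J_2|=p\ge1$, where

$$
\sum\mu=\sum_{J_1}\nu_1+\sum_{J_2}\nu_2-pw .
$$

In the mismatched case, the two sums total at most $L_1(p)+L_2(p)=\Lambda_p$.

In the matched case only $\theta=0$ occurs, and the support is $j\in[1:2p]$. Let $k=\lfloor n_1/\delta_1\rfloor$. Support indices $j\le k$ belong to $J_1$, because there $\nu_1-r_1=\delta_1-r_1\ge\nu_2-r_2$. Support indices $j\ge k+2$ belong to $J_2$, because there $\nu_1=0$. Hence $J_1=[1:p]$ and $J_2=\{p+1,\dots,2p\}$. The two sums total $L_1(p)+L_2(2p)-L_2(p)\le\Lambda_p$.

In either case $\sum\mu\le\Lambda_p-pw\le d$, which proves the claim.

If $\sum\mu=d$, let $\mathbf T=\mathbf T_0$. Otherwise $r_1,r_2\ge1$, since $r_\ell=0$ would force $\sum\mu\ge n_\ell=d$. In that case form $\mathbf T$ by appending one Jordan block of size $d-\sum\mu$, with an eigenvalue $\theta\notin\{0,1\}$ such that $2\theta\ne1$. Such a $\theta$ exists because $q\ge4$.

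By (15) and (16), both hops contain $\mathbf T$, and $\mathbf I-2\mathbf T$ is invertible. By (6), each user obtains $\lfloor F\rfloor$ symbols from one use of each hop.

Finally, $K$ uses of a hop $(n,\delta)$ interleave into one use of the hop $(Kn,K\delta)$, and $F$ is homogeneous of degree one. The rate $\lfloor KF\rfloor/K\to F$ is thus achievable. For $q\in\{2,3\}$, treat two channel uses as one over $\mathbb F_{q^2}$. This proves the LDA statements.

### C. The scheme for the Gaussian channel

Assume that $n_1,n_2>0$, since otherwise $F=0$. Fix a large integer $K$, and take a prime $q\in[\rho^{1/K},2\rho^{1/K}]$. We show that, as $\rho\to\infty$, each hop simulates an LDA hop over $\mathbb F_q$ with vanishing error probability.

Number the inputs of the hop so that output $i$ is

$$
\rho^n\big(f_iA_i+\tilde f_i\rho^{-\delta}A_{i'}\big)+Z_i .
$$

Represent the LDA symbols $x_{i,k}$, $k\in[1:\hat n]$, by integers in $\{0,\dots,q-1\}$, and set $x_{i,k}=0$ for all other $k$. For a shift $m\ge1$, define nonzero constants by

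$$
\phi_{i,k}=1\quad(k\in[1:m]),\qquad \phi_{i,k+m}=(\tilde f_i/f_i)\,\phi_{i',k}\quad(k\ge1).
$$

**Case $\delta>0$.** Take $m=\lceil K\delta\rceil-1$, $Q=\rho^{\delta/m}$ and $\hat n=\lceil nm/\delta\rceil-1$. Then $q/Q\to0$ and $\rho^nQ^{-\hat n}\to\infty$. Transmit

$$
A_i=\sum_k\phi_{i,k}Q^{-k}x_{i,k},
$$

which meets the power constraint for large $\rho$. Output $i$ equals

$$
f_i\rho^n\sum_{k=1}^{\hat n+m}\phi_{i,k}Q^{-k}\,(x_{i,k}+x_{i',k-m})+Z_i .
$$

For $k\le\hat n$, the spacing of layer $k$ tends to infinity. All later layers together are $O(q/Q)$ times that spacing. Successive rounding therefore recovers the first $\hat n$ integer sums with probability tending to one, uniformly in the data. Modulo $q$, these sums are the output of the LDA hop $(\hat n,\min\{m,\hat n\})$.

**Case $\delta=0$.** We use real interference alignment, as in [7]. Take $m=1$ and $\hat n=\lceil Kn\rceil-3$. Transmit $A_i=(\epsilon/q)\sum_k\phi_{i,k}x_{i,k}$, where the constant $\epsilon>0$ is small enough for the power constraint. The same integer sums appear at output $i$. Their weights $\phi_{i,1},\dots,\phi_{i,\hat n+1}$ are distinct monomials in $(\tilde f_1/f_1,\tilde f_2/f_2)$.

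We apply the following consequence of the Kleinbock–Margulis theorem [13].

> If $1,u_1,\dots,u_k$ are linearly independent real analytic functions on a domain, then at almost every point there is a constant $\eta>0$ with $|z_0+\sum_j z_ju_j|\ge\eta\|z\|^{-k-1}$ for all nonzero $z\in\mathbb Z^{k+1}$.

For almost all coefficients, the noiseless outputs for distinct vectors of sums are thus separated by a constant times $\rho^nq^{-\hat n-2}$, which tends to infinity. The hop simulates the LDA hop $(\hat n,1)$.

**Conclusion.** Let $\hat F$ be the value of (3) for the two simulated hops. Run the scheme of Appendix B-B symbol by symbol, with a delay of one slot at the relays. With independent uniform inputs, Fano's inequality gives each user a mutual information of at least $(1-o(1))\lfloor\hat F\rfloor\log q-1$. Outer random codes achieve these rates, so

$$
\liminf_{\rho\to\infty}\frac{C_\Sigma}{2\log\rho}\ge\frac{\lfloor\hat F\rfloor}{K}.
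$$

As $K\to\infty$, the simulated parameters divided by $K$ tend to $(n_\ell,\delta_\ell)$. It remains to check that $F$ is continuous.

Restricting (1)–(3) to $j,p\le J$ gives a continuous function that is at most $(n_1+n_2)/2$. Since $\lambda_{\ell,j}\le n_\ell/j$ and $\Lambda_p\le n_1+n_2$, every omitted term is at least $(n_1+n_2)(1/2-1/J)$. The restricted functions thus converge to $F$ locally uniformly. Hence $\lfloor\hat F\rfloor/K\to F$, which proves Theorems 1 and 2. ∎
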